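# Resource-aware scheduling of multiple quantum circuits with tight approximation guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

Running several quantum circuits at once on one device shortens the queue, provided that each circuit receives a low-noise layout and the layouts stay a buffer distance apart. Bhoumik, Majumdar and Sur-Kolay posed the problem of doing so in the fewest batches. They gave an NP-hardness argument, an integer linear program and a greedy heuristic, with no guarantee on the number of batches.

We determine how well this problem can be approximated on square-lattice and heavy-hex devices. For circuits of at most $n$ qubits we obtain the ratio $O(\log^2 n/\log\log n)$, whatever the sizes of the device and the queue. The running time is quasi-polynomial in general and polynomial for fixed $n$. We prove that this ratio has optimal order among quasi-polynomial algorithms, under the assumptions used for Directed Steiner Tree. For filling a single batch, the corresponding threshold is $\Theta(\log n/\log\log n)$. For fixed $n$ we give sharper polynomial-time guarantees and matching NP-hardness results.

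## 1 Introduction

Quantum processors have grown faster than the circuits that they can run reliably. A job submitted through the cloud therefore often occupies a small part of a chip while other jobs wait. Multi-programming [2] puts the idle qubits to use, and several methods now divide a chip among circuits with noise and crosstalk in mind [3–6]. These methods are assessed by experiment.

Bhoumik, Majumdar and Sur-Kolay [1] turned the task into an optimization problem, *noise-aware intra-device scheduling*. Every circuit has a list of acceptable layouts, and the queue must be divided into as few batches as possible. Their method fills one batch, by an integer linear program (ILP) or a greedy clique heuristic, and repeats on the remaining circuits.

A small example shows that this can go wrong even when the ILP is solved exactly. Take a row of $m=2^r$ qubits and require only that layouts be disjoint. For $j=0,\dots,r$, let group $j$ consist of $2^{r-j}$ one-qubit circuits that accept the first $2^{r-j}$ qubits, and let the value of a circuit decrease with $j$. The best batch is group 0, the next best is group 1, and so on, which gives $\log_2 m+1$ batches. Yet two batches suffice: put each group $j<r$ on the second half of its range, and group $r$ on the first qubit.

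To our knowledge, no approximation guarantee for this problem has appeared in [1] or since. For circuits of at most $n$ qubits, our contributions are:

- a schedule within a factor $O(\log^2 n/\log\log n)$ of the optimum, and a single batch within a factor $O(\log n/\log\log n)$, in quasi-polynomial time (Theorem 11);
- a reduction from Directed Steiner Tree showing that both factors have optimal order, under stated complexity assumptions (Theorem 5 and Corollary 6);
- for fixed $n$, polynomial-time algorithms with ratio $(1+\varepsilon)\ln n+O(1)$ for circuits of equal width, asymptotic ratio $1+\varepsilon$ for long queues, and ratio $1-1/e-\varepsilon$ for a single batch (Theorem 12);
- a proof that improving the constants in $\ln n$ or $1-1/e$ is NP-hard on heavy-hex devices (Theorem 7).

Sec. 2 fixes the model. Sec. 3 reduces scheduling to a problem on small cells and gives the lower bounds. Sec. 4 solves the cell problem, Sec. 5 collects the guarantees, and Sec. 6 concludes. The proofs are in the appendices.

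## 2 A brief introduction to layouts, batches and lattice devices

A *device* $H$ is a finite subgraph of the square grid $\mathbb Z^2$, given with its coordinates. This includes the *heavy-hex lattice*. Its qubits are the points $(x,y)$ with $y$ even, together with those with $y$ odd and $x\equiv y-1\pmod 4$. Two of its qubits are coupled when they are at distance one.

A *layout* is a connected set of qubits. The queue consists of circuits $C_1,\dots,C_N$ whose widths lie between $n_0$ and $n$. Circuit $C_i$ has a nonempty list $L_i$ of layouts of its width. In [1] these are the layouts whose mapomatic score [7] is close to the best. As in the ILP of [1], we take the lists to be arbitrary input. We write $I$ for the input size.

The buffer distance $b\ge1$ is a fixed constant. Two layouts are *compatible* if their distance in $H$ is at least $b$. A *placement* is a pair $(i,l)$ with $l\in L_i$, and it has a value $w_{il}\ge0$. The objective of [1] corresponds to $w_{il}=1-q_{il}A_i$, where $q_{il}$ is the noise score and $A_i$ is the normalized circuit area.

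A *batch* is a set of placements with distinct circuits and pairwise compatible layouts. A *schedule* is a set of batches that contains every circuit. We write $\mathrm{OPT}$ for the least number of batches in a schedule, and $\mathrm{VAL}$ for the largest total value of one batch.

Minimizing the number of batches is a case of selective graph colouring [8]. If every circuit has a single layout, finding the best batch is a packing problem in a planar graph, for which Pilipczuk, van Leeuwen and Wiese [9] gave a quasi-polynomial approximation scheme. Our lower bounds show that allowing a choice of layouts makes such a scheme unlikely.

## 3 Formulation of intra-device scheduling as a covering problem

### 3.1 Splitting the device into cells

We use the shifting technique of Hochbaum and Maass [10]. Fix an integer $K\ge3$ and put $D=n+b$. For each *shift* $\sigma\in\{0,\dots,K-1\}$, tile $\mathbb Z^2$ by squares of $KD\times KD$ points with lower left corners in $(\sigma D+KD\mathbb Z)^2$.

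A layout with bounding box $[x_1,x_2]\times[y_1,y_2]$ *belongs* to a square if the square contains the padded box $[x_1,x_2+b-1]\times[y_1,y_2+b-1]$. A *cell* is a square to which some listed layout belongs, and $\nu$ denotes the number of cells. A *local batch* of a cell is a batch whose layouts all belong to that cell. It contains at most

$$t=\max\{t_0,\lfloor K^2D^2/n_0\rfloor\}$$

circuits, where $t_0$ is a large absolute constant.

**Lemma 1.** *Every listed layout belongs to a cell for at least $K-2$ shifts. Layouts that belong to different cells of one shift are compatible. Hence, if at most $\mu$ local batches per cell together contain all circuits, they yield a schedule with at most $K\mu$ batches.*

*Proof*: See Appendix A.

### 3.2 Covering the queue by local batches

A *$\rho$-oracle* receives a cell and nonnegative weights on its placements. It returns a local batch with at least $1/\rho$ of the maximum weight.

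An *$(R,Q)$-cover* is a multiset of local batches, called its members, such that each cell supplies at most $R$ members and each circuit occurs in at least $Q$ members. Algorithm 1 builds one by multiplicative weights [11].

> **Algorithm 1: Cover the queue by local batches**
>
> **Require:** the cells and a $\rho$-oracle. **Ensure:** an $(R,Q)$-cover.
>
> 1. Set $p_i\leftarrow1$ for all $i$, and $R\leftarrow\lceil\rho K^2N\nu\ln(2N)\rceil$.
> 2. Repeat $R$ times:
>    - Call the oracle on every cell, giving each placement $(i,l)$ the weight $p_i$, and add the returned batches to the cover.
>    - If $C_i$ occurs in $a_i$ of these batches, set $p_i\leftarrow p_i\,(1-a_i/(K\nu))$.
> 3. Return the cover, with $Q$ the least number of occurrences of a circuit.

**Lemma 2.** *The output of Algorithm 1 satisfies $KR/Q\le\kappa\rho\,\mathrm{OPT}$, where $\kappa=K^3/((K-1)^2(K-2))$.*

*Proof*: See Appendix B.

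Independent sampling from the cover would lose a factor $\ln N$. Repeated thinning with the Lovász local lemma, a technique from [12, 13], replaces this by $\ln t$.

**Lemma 3.** *From an $(R,Q)$-cover one can select, in expected polynomial time, at most $1+(R/Q)(\ln t+O(\ln\ln t))$ members per cell that together contain all circuits.*

*Proof*: See Appendix C.

By Lemmas 1–3, a $\rho$-oracle gives a schedule whose number of batches is at most

$$K+\kappa\rho\,\big(\ln t+O(\ln\ln t)\big)\,\mathrm{OPT}.\tag{1}$$

### 3.3 Noise-aware intra-device scheduling is hard to approximate

Our lower bounds come from layouts that are forced to cross. The next lemma adapts the representation of partial orders by curves [14] to the heavy-hex lattice. For vectors, write $x\prec x'$ if $x_j<x'_j$ in every coordinate.

**Lemma 4.** *Let $r,P\ge1$ and $n\ge21brP$. To every $x\in\{1,\dots,P\}^{r+1}$ one can assign, in time polynomial in $n$, a path $\gamma(x)$ of exactly $n$ qubits in a common $O(n)\times O(n)$ window of the heavy-hex lattice. The paths $\gamma(x)$ and $\gamma(x')$ are compatible if $x\prec x'$ or $x'\prec x$, and they share a qubit otherwise.*

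*Proof*: See Appendix D.

The width $n$ depends on the length and range of the vectors, and not on how many vectors are used. This lets narrow circuits encode large instances.

In Directed Steiner Tree (DST) we are given a digraph with nonnegative edge costs, a root and $k$ terminals. The goal is a cheapest subgraph in which the root reaches every terminal.

**Theorem 5.** *Consider heavy-hex instances in which all layouts are $n$-qubit paths.*

*(a) A quasi-polynomial $\alpha(n)$-approximation for $\mathrm{OPT}$ gives a quasi-polynomial $6\alpha(k^3)$-approximation for DST.*

*(b) A quasi-polynomial algorithm that finds a batch of value at least $\mathrm{VAL}/\alpha(n)$, for unit values, gives a quasi-polynomial $6(\alpha(k^3)\ln k+1)$-approximation for DST.*

*Proof*: See Appendix E.

Grandoni, Laekhanukit and Li [15, Theorem 1.2] proved that DST has no quasi-polynomial $o(\log^2k/\log\log k)$-approximation under the following assumption.

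**(A1)** The Projection Games Conjecture holds, and $\mathrm{NP}\not\subseteq\bigcap_{0<\delta<1}\mathrm{ZPTIME}(2^{I^\delta})$.

Halperin and Krauthgamer [16] excluded the ratio $O(\log^{2-\varepsilon}k)$ for every $\varepsilon>0$, also in quasi-polynomial time (see [15, Sec. 1]), under the next assumption.

**(A2)** $\mathrm{NP}\not\subseteq\mathrm{ZPTIME}(I^{\mathrm{polylog}\,I})$.

Substituting these bounds in Theorem 5 gives the following.

**Corollary 6.** *Under (A1), no quasi-polynomial algorithm has ratio $o(\log^2n/\log\log n)$ for $\mathrm{OPT}$, or $o(\log n/\log\log n)$ for $\mathrm{VAL}$. Under (A2), none has ratio $O(\log^{2-\varepsilon}n)$ for $\mathrm{OPT}$, or $O(\log^{1-\varepsilon}n)$ for $\mathrm{VAL}$.*

For fixed width, we combine Lemma 4 with Feige's construction for Set Cover [17].

**Theorem 7.** *For every $\varepsilon>0$ and every sufficiently large fixed $n$, the following are NP-hard on heavy-hex instances in which all layouts are $n$-qubit paths:*

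*(a) distinguishing $\mathrm{OPT}=1$ from $\mathrm{OPT}>(1-\varepsilon)\ln n$;*

*(b) distinguishing $\mathrm{VAL}=N$ from $\mathrm{VAL}\le(1-1/e+\varepsilon)N$, for unit values.*

*Proof*: See Appendix F.

## 4 Algorithms for a single cell

### 4.1 Exact algorithm for narrow circuits

**Lemma 8.** *There is a $1$-oracle that runs in time $2^{3K^2D^2}I^{O(1)}$.*

*Proof*: See Appendix G.

### 4.2 Recursive greedy algorithm for circuits of any width

Fix a cell and weights $w$ on its placements. The *conflict graph* joins two placements when their layouts are incompatible. We use the following result.

**Lemma 9** (Separator Lemma of [9]). *Let $\mathcal D$ be a weighted family of $M$ connected subgraphs of a planar graph. Let $0<\theta<1/10$ and $s=10^3\theta^{-1}\ln(1/\theta)$. In time $M^{O(s)}$ times a polynomial in the size of the graph, one can list at most $6^{3s}M^{15s}$ subsets of $\mathcal D$ with the following property.*

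*Suppose that $F\subseteq\mathcal D$ consists of pairwise disjoint subgraphs, has total weight at most $W$, and has no member heavier than $W/s^2$. Then some listed set $X$ satisfies $w(F\cap X)\le\theta W$, and $w(F\cap\mathcal C)\le0.9W$ for every component $\mathcal C$ of the intersection graph of $\mathcal D\setminus X$.*

Appendix G shows that the conflict graph is an intersection graph of this kind. Put

$$\tau=\lceil\ln t\rceil,\qquad g=\lceil10\ln\tau\rceil,\qquad h=\Big\lceil\frac{\ln 4t}{\ln\tau}\Big\rceil,\qquad\theta=\frac1{20gh}.$$

A *cut* of a set $\mathcal D$ of placements consists of three steps.

1. It *takes* an independent set $Y\subseteq\mathcal D$ of size at most $s^2$, and removes $Y$ and its neighbours.
2. It discards a set $X$, which is empty or is listed by Lemma 9 for the remaining placements and the weights $w$.
3. It splits what is left into the components of the conflict graph, called *pieces*.

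A *round* starts with the single piece $\mathcal D$ and performs at most $g\tau$ cuts, each on a current piece.

Different pieces do not conflict, but they compete for the same circuits. We therefore measure a set $S$ of placements by

$$f(S)=\sum_i\max\big(\{0\}\cup\{w_{il}:(i,l)\in S\}\big),$$

and fill the pieces one after another. This is the recursive greedy principle of Chekuri and Pál [18]. Merging several levels of recursion to save a factor $\log\log t$ follows [15].

> **Algorithm 2: Greedy$(\mathcal D,Z,j)$**
>
> **Require:** placements $\mathcal D$, previously chosen placements $Z$, a depth $j$. **Ensure:** an independent subset of $\mathcal D$.
>
> 1. If $j=0$, return $\emptyset$.
> 2. For every possible round on $\mathcal D$:
>    - Let $S$ be the union of the sets taken in the round.
>    - For each final piece $\mathcal C$ in turn, set $S\leftarrow S\cup\mathrm{Greedy}(\mathcal C,Z\cup S,j-1)$.
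> 3. Return the set $S$ with the largest $f(Z\cup S)$.

**Lemma 10.** *Run Algorithm 2 on all placements of the cell with $Z=\emptyset$ and $j=h$, and keep the best placement of each circuit in its output. This is a $3h$-oracle, and it runs in time $I^{\mathrm{polylog}\,t}$.*

*Proof*: See Appendix G.

## 5 Approximation results

Our main result holds for circuits of any width.

**Theorem 11.** *In expected time $I^{\mathrm{polylog}\,n}$ one can compute a schedule with*

$$O\!\left(\frac{\log^2n}{\log\log n}\right)\mathrm{OPT}$$

*batches. In deterministic time $I^{\mathrm{polylog}\,n}$ one can compute a batch of value $\Omega(\log\log n/\log n)\,\mathrm{VAL}$.*

*Proof*: See Appendix H.

For narrow circuits the exact oracle does better.

**Theorem 12.** *For every $\varepsilon\in(0,1)$, each of the following can be computed in expected time $2^{O(n^2/\varepsilon^2)}I^{O(1)}$:*

*(a) a schedule with at most $\big((1+\varepsilon)\ln(n^2/n_0)+c\big)\mathrm{OPT}$ batches, where $c$ depends only on $\varepsilon$ and $b$;*

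*(b) a schedule with at most $(1+\varepsilon)\mathrm{OPT}+O(16^nn^2/\varepsilon^3)$ batches;*

*(c) a batch of value at least $(1-1/e-\varepsilon)\mathrm{VAL}$.*

*Proof*: See Appendix H.

Table 1 sets the upper bounds against the lower bounds. None of the ratios depends on the size of the device or the length of the queue. By Corollary 6, under (A2) the ratios in Theorem 12(a) and (c) cannot be attained in quasi-polynomial time for all widths.

**Table 1:** Approximability of noise-aware intra-device scheduling.

| Setting | Objective | Achieved | Excluded |
|---|---|---|---|
| Any width, quasi-polynomial time | OPT | $O(\log^2n/\log\log n)$ | any smaller order, under (A1) |
| Any width, quasi-polynomial time | VAL | $O(\log n/\log\log n)$ | any smaller order, under (A1) |
| Fixed equal width, polynomial time | OPT | $(1+\varepsilon)\ln n+O(1)$ | $(1-\varepsilon)\ln n$, NP-hard |
| Fixed width, polynomial time | VAL | $1-1/e-\varepsilon$ | $1-1/e+\varepsilon$, NP-hard |

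## 6 Conclusion

We have given approximation guarantees for the scheduling problem of [1] and matched them with lower bounds on heavy-hex devices. The quality that can be guaranteed is governed by the width of the circuits alone.

These are worst-case results. The constants in the running times are large, and we report no experiments. The lower bounds use arbitrary layout lists, so lists produced by a particular noise model may be easier. Two questions remain open. For fixed but unequal widths, the best coefficient of $\ln n$ lies between 1 and 2. For unbounded width, we do not know the best ratio achievable in polynomial time.

## Appendix A: Proof of Lemma 1

A padded box has fewer than $D$ columns and fewer than $D$ rows. The vertical tile boundaries of all shifts together are spaced $D$ apart, and each comes from one shift. So at most one shift cuts the box vertically, and likewise at most one cuts it horizontally.

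Two different squares of one shift are separated in some coordinate. Because of the padding, layouts belonging to them differ by at least $b$ in that coordinate. Distance in $H$ is at least $\ell_1$-distance, so these layouts are compatible.

For each shift and each $j\le\mu$, take the union of the $j$-th local batches of its cells and delete repeated circuits. This gives at most $K\mu$ batches. ∎

## Appendix B: Proof of Lemma 2

Put $\delta=1/K$ and $\alpha=(K-2)/(\rho\,\mathrm{OPT})\ge1/(\rho N)$.

In any iteration, some batch of an optimal schedule has weight at least $\sum_ip_i/\mathrm{OPT}$. Its restrictions to the cells are local batches, and they count each of its placements at least $K-2$ times. Hence $\sum_ip_ia_i\ge\alpha\sum_ip_i$. The iteration therefore multiplies $\sum_ip_i$ by at most $1-\delta\alpha/\nu$.

Suppose $C_i$ occurs $Q_i$ times in total. Since $(1-\delta)^u\le1-\delta u$ for $u\in[0,1]$, the final weight of $C_i$ satisfies

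$$(1-\delta)^{Q_i/\nu}\le p_i\le Ne^{-\delta\alpha R/\nu}.$$

Take logarithms, and use $\ln\frac1{1-\delta}\le\frac\delta{1-\delta}$ and $\alpha R\ge\nu\ln N/\delta^2$. This gives

$$Q_i\ge(1-\delta)\Big(\alpha R-\frac{\nu\ln N}{\delta}\Big)\ge(1-\delta)^2\alpha R,$$

which rearranges to the claim. ∎

## Appendix C: Proof of Lemma 3

By repeating all members equally often, we may assume $Q\ge\ln^3t$.

**Sampling with group size $G$.** Delete surplus occurrences so that each circuit occurs exactly $Q$ times. Split the members of each cell into $\lceil R/G\rceil$ groups of size $G$, padding with empty batches. Keep one uniformly random member of each group, independently.

The number $X_i$ of surviving occurrences of $C_i$ is a sum of at most $Q$ independent Bernoulli variables, with mean $Q/G$. It depends on at most $Q$ groups, and each group involves at most $Gt$ circuits. So an event determined by $X_i$ shares variables with at most $QGt$ such events, itself included. If each has probability at most $1/(eQGt)$, the Moser–Tardos algorithm [19] avoids all of them in expected polynomial time.

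**Halving.** Take $G=2$ and $\eta(Q)=\sqrt{2\ln(2eQt)/Q}$. Hoeffding's inequality gives

$$\Pr\big[X_i\le(1-\eta(Q))Q/2\big]\le1/(2eQt).$$

We thus obtain a $(\lceil R/2\rceil,Q')$-cover with $Q'=\lceil(1-\eta(Q))Q/2\rceil$. For $Q\ge\ln^3t$ and $t\ge t_0$, we have $Q/4\le Q'\le Q/2$.

Halve until the second parameter falls below $\ln^3t$. Suppose this takes $a$ steps and ends at $Q_a$. The function $\eta$ is decreasing, so the total relative loss is at most $\sum_{j\ge0}\eta(2^j\ln^3t)=O(1/\ln t)$. Each cell now has at most $\lceil R/2^a\rceil$ members, and

$$\tfrac14\ln^3t\le Q_a<\ln^3t,\qquad Q_a\ge\big(1-O(1/\ln t)\big)\,Q/2^a.$$

**Last step.** Put $T=\ln t+7\ln\ln t$ and $G=\lfloor Q_a/T\rfloor$. Then

$$\Pr[X_i=0]\le e^{-Q_a/G}\le\frac1{t\ln^7t}\le\frac1{eQ_aGt},$$

so one more sampling keeps every circuit. Since $G\ge(1-O(1/\ln^2t))Q_a/T$, the number of members left in a cell is at most

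$$\lceil R/(2^aG)\rceil\le1+(R/Q)\,T\,\big(1+O(1/\ln t)\big).$$

This is the stated bound. ∎

## Appendix D: Proof of Lemma 4

**Staircases in the square grid.** The staircase of $x=(x_0,\dots,x_r)$ arrives from the far left along row $x_0$. For $j=0,\dots,r-1$, it goes east along row $jP+x_j$ to column $jP+P+1-x_j$, and then north to row $(j+1)P+x_{j+1}$. Finally it goes east to column $rP+1$.

Suppose $x\prec x'$. In the columns $jP+1,\dots,jP+P$, the staircase of $x'$ enters higher, turns north earlier and leaves higher. So it lies strictly above the staircase of $x$ in every column, and the two are disjoint.

**Transfer to the heavy-hex lattice.** Scale by $4b$. Each scaled row is a full row of the lattice. Replace a northward segment from $(4bX,4bY)$ to $(4bX,4bY')$ by the lattice path from $(4bX,4bY)$ to $(4bX+2,4bY')$ that zigzags through the abscissae $4bX$, $4bX+1$ and $4bX+2$.

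Let $V_j$ be the vertical line with abscissa $4b(jP+1)-1$. The part of the resulting path between $V_0$ and $V_r$ has at most $4brP+8b(r+1)P+1\le21brP$ qubits. Extend this part to the left along its first row until it has exactly $n$ qubits. The result is $\gamma(x)$.

Every qubit of $\gamma(x)$ lies at most 2 units to the right of a point of the scaled staircase. Disjoint scaled staircases are at $\ell_1$-distance at least $4b$. Hence comparable vectors give paths at distance at least $4b-2\ge b$.

**Crossings.** No zigzag meets a line $V_j$. So $\gamma(x)$ meets $V_j$ in one qubit, at height $4b(jP+x_j)$, and it stays between $V_j$ and $V_{j+1}$ while passing from one to the other.

Let $x$ and $x'$ be incomparable. If $x_j=x'_j$ for some $j$, the paths share their qubit on $V_j$. Otherwise their vertical order is reversed between some $V_j$ and $V_{j+1}$, so they meet as curves in that strip. The lattice is a plane graph, so they share a qubit. ∎

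## Appendix E: Proof of Theorem 5

Let the DST instance have vertex set $V$ and optimum $\mathrm{opt}>0$. If $k$ is bounded or $k\le\log_2|V|$, the Dreyfus–Wagner recursion [20] solves it exactly in polynomial time. So assume that $k$ is large and $\log_2|V|<k$.

Pass to the metric closure, with costs $d(u,v)$. There an optimal arborescence has at most $k$ leaves and $2k$ edges. By trying polynomially many values, assume we know $\beta$ with $\mathrm{opt}\le\beta\le2\,\mathrm{opt}$. Give each edge $(u,v)$ the *length* $\lceil k\,d(u,v)/\beta\rceil$. The optimal arborescence has length at most $3k$, and any edge set of length at most $3k$ costs at most $3\beta$.

**Runs.** A *state* is a nonempty stack of at most $1+\log_2k$ vertices, together with a counter in $\{0,\dots,3k\}$. The initial state holds only the root and has counter 0. A *move* does one of four things:

- it leaves the state unchanged;
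- it duplicates the top vertex;
- it pops the top vertex;
- it *advances*, replacing the top vertex $u$ by some $v$ and adding the length of $(u,v)$ to the counter.

Let $J=2^{h}$ be the least power of two above $6k$; this $h$ is local to the present appendix. A *run* is a sequence of $J$ moves from the initial state. At each time it *visits* the vertex on top of the stack. The edges along which a run advances cost at most $3\beta$ and connect the root to all visited vertices.

Some run visits every terminal before time $J$. To see this, traverse the optimal arborescence as follows. At a vertex, set aside a child with the most leaves below it. For each other child, duplicate, advance to that child, traverse its subtree and pop. Then advance to the child set aside and traverse its subtree. Each duplication enters a subtree with at most half the leaves, so the stack bound holds. There are at most three moves per edge.

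**Signatures.** The *signature* of a run at time $j\in\{0,\dots,J-1\}$ is $(j;z_0,\dots,z_{h-1})$. The *record* $z_a$ lists the states at the two ends and the midpoint of the dyadic interval of length $J/2^a$ that contains $[j,j+1]$. This interval is determined by the first $a$ of the $h$ bits of $j$. The record $z_{h-1}$ includes the state at time $j$, so a signature determines the vertex visited at that time.

There are $|V|^{O(\log^2k)}$ candidates for a signature. Each can be tested by checking that successive recorded states are joined by the required number of moves. So all signatures can be listed in quasi-polynomial time.

Call two signatures at times $j\ne j'$ *consistent* if $z_a=z'_a$ whenever $j$ and $j'$ share their first $a$ bits. Signatures of one run are consistent.

Conversely, every pairwise consistent family comes from one run. Call a dyadic interval *active* if some signature of the family has a record for it. By consistency, this record is unique. We construct, by induction on the length, a sequence of moves on each active interval that matches all records inside it. Start from any run that produces a signature of the family with a record for this interval. Replace each active half by the sequence given by induction. The end states agree, because a signature with a record for the half also has the record for the whole interval. The interval $[0,J]$ yields the desired run.

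**Vectors.** Encode each record by $\Lambda=O(\log k\log|V|)=O(k\log k)$ bits. Give each signature a vector with one coordinate for each triple $(a,u,e)$, where $0\le a<h$, $1\le u\le\Lambda$ and $e\in\{0,1\}$. To obtain this coordinate, add $e$ modulo 2 to the $u$-th bit of $z_a$, and insert the result after the first $a$ bits of $j$. Adding one to the resulting number gives a value in $\{1,\dots,2J\}$.

Suppose two signatures with $j<j'$ are consistent, and consider a coordinate $(a,u,e)$. Either the first $a$ bits of $j$ and $j'$ already decide the order, or the inserted bits are equal. In both cases the first signature has the smaller coordinate. So their vectors are comparable.

Suppose two distinct signatures are not consistent, which includes the case $j=j'$. Then for some $a$, their times share the first $a$ bits while $z_a$ and $z'_a$ differ in some bit $u$. The coordinates $(a,u,0)$ and $(a,u,1)$ order the two vectors in opposite ways. So their vectors are incomparable.

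**The instance.** Apply Lemma 4 with $r+1=2h\Lambda$ and $P=2J$. Since $rP=O(k^2\log^2k)$, we may take $n=k^3$. Create one circuit for each terminal, and let its list consist of the paths of the signatures that visit this terminal.

The run that visits all terminals shows that $\mathrm{OPT}=1$. Conversely, the signatures of any batch come from one run. So a schedule with $T$ batches gives a DST solution of cost at most $3\beta T\le6T\,\mathrm{opt}$. This proves (a).

For (b), every subset of the circuits fits in one batch. Each use of the assumed algorithm therefore schedules at least a $1/\alpha(n)$ fraction of the remaining circuits. It finishes after at most $\alpha(n)\ln k+1$ batches. ∎

## Appendix F: Proof of Theorem 7

We use the standard hardness of Label Cover [17, 21]. An instance consists of a biregular bipartite graph on $U\cup V$, alphabets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_{uv}:\Sigma_U\to\Sigma_V$ on each edge. A labelling satisfies the edge $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. For every $\eta\in(0,1/2)$, it is NP-hard to distinguish fully satisfiable instances from those in which no labelling satisfies more than an $\eta$ fraction of the edges. This holds with degrees and alphabet sizes at most $\eta^{-O(1)}$.

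**Construction.** Choose an integer $k$ and a finite set $\Omega$. For each $\alpha\in\Sigma_V$, choose a partition of $\Omega$ into parts $\Omega(\alpha,1),\dots,\Omega(\alpha,k)$. These choices are specified below.

A *tuple* is $(v,u_1,\dots,u_k)$, where the $u_j$ are neighbours of $v$, with repetitions allowed. Create one circuit for each tuple and each $\omega\in\Omega$. For $u\in U$ and $a\in\Sigma_U$, let $S(u,a)$ contain this circuit if, for some $j$, we have $u_j=u$ and $\omega\in\Omega(\pi_{uv}(a),j)$. Each such set has at most $p=k\,\eta^{-O(k)}|\Omega|$ elements.

Give each $u$ its own window of the lattice, far from the other windows. Number the labels $0,\dots,|\Sigma_U|-1$. Apply Lemma 4 in the window of $u$, with $r=1$ and $P=p|\Sigma_U|$. Offer the $s$-th circuit of $S(u,a)$ the path

$$\gamma\big(ap+s,\ (|\Sigma_U|-1-a)p+s\big).$$

Paths with the same label are compatible, and paths with different labels intersect. So a batch uses at most one label in each window.

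A satisfying labelling places all circuits in one batch. If some list is empty, the Label Cover instance is therefore not satisfiable, and we output a fixed negative instance instead.

**Soundness.** Suppose that no labelling satisfies more than an $\eta$ fraction of the edges. Given $T$ batches, let $A(u)$ be a nonempty set of at most $T$ labels that includes those used in the window of $u$.

Choose $v$ uniformly, and choose two independent uniform neighbours $u,u'$ of $v$. Let $q$ be the probability that $\pi_{uv}(A(u))$ meets $\pi_{u'v}(A(u'))$. Now label each $u$ by a random element of $A(u)$. Independently, label each $v$ by projecting a random element of $A(u')$ from a random neighbour $u'$. In expectation this satisfies at least a $q/T^2$ fraction of the edges, so $q\le T^2\eta$.

Consequently, for all but a $k^2T^2\eta/2$ fraction of the tuples, the sets $\pi_{u_jv}(A(u_j))$ are pairwise disjoint. For such a tuple, the values of $\omega$ that are scheduled lie in at most $kT$ parts, all from different partitions.

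**(a)** Assume $\varepsilon<1$, and take

$$k=\lceil2/\varepsilon\rceil,\quad |\Omega|=M=\lfloor n^{1-\varepsilon}\rfloor,\quad T=\lfloor(1-\varepsilon)\ln M\rfloor,\quad \eta=(kT)^{-2}.$$

Then $P=n^{1-\varepsilon}\,\mathrm{polylog}\,n$, so Lemma 4 applies for large $n$.

Choose the partitions independently and uniformly at random. A fixed family of at most $kT$ parts from different partitions misses a given point with probability at least

$$(1-1/k)^{kT}\ge e^{-Tk/(k-1)}\ge M^{-1+\varepsilon/2}.$$

It thus covers $\Omega$ with probability at most $\exp(-M^{\varepsilon/2})$. There are at most $(k|\Sigma_V|+1)^{kT}=\exp(\mathrm{polylog}\,M)$ such families. So for some choice of partitions, none of them covers $\Omega$. As $n$ is fixed, this choice is an object of constant size.

At least half of the tuples then have an unscheduled circuit. Hence $\mathrm{OPT}\ge T+1>(1-3\varepsilon)\ln n$ for large $n$. Rescaling $\varepsilon$ proves (a).

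**(b)** Take $T=1$ and $\eta=\varepsilon/k^2$, with $k$ so large that $(1-1/k)^k\ge1/e-\varepsilon/2$. Let $\Omega=\{1,\dots,k\}^{\Sigma_V}$ and $\Omega(\alpha,j)=\{\omega:\omega_\alpha=j\}$. Then $P$ is a constant, so Lemma 4 applies for large $n$.

Any $k$ parts from different partitions cover exactly a $1-(1-1/k)^k$ fraction of $\Omega$. The exceptional tuples form at most an $\varepsilon/2$ fraction. So a batch contains at most $(1-1/e+\varepsilon)N$ circuits. ∎

## Appendix G: Proofs of Lemmas 8 and 10

**Lemma 8.** A cell has at most $K^2D^2$ qubits and $2K^2D^2$ couplers. A family of disjoint layouts is determined by the qubits it uses and the couplers that lie inside its members. So there are at most $2^{3K^2D^2}$ families. For each compatible family that belongs to the cell, compute a maximum-weight matching between its layouts and the circuits. Return the best result. ∎

**Lemma 10.** We first represent the conflict graph. Subdivide every edge of $H$ once. Represent a placement by its layout, the midpoints of the edges inside the layout, and all vertices within distance $b-1$ of the layout in the subdivided graph. Attach a private pendant vertex to keep the representatives distinct. These are connected subgraphs of a planar graph. Two of them meet exactly when their layouts are at distance at most $b-1$ in $H$. So Lemma 9 applies.

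*Feasibility and time.* The sets taken in a round and its final pieces are mutually non-adjacent. The output is therefore independent, by induction. Keeping the best placement of each circuit turns it into a local batch of weight $f(S)$. There are $I^{O(g\tau s^2)}$ possible rounds in each call, and the recursion has depth $h$. So the running time is $I^{O(hg\tau s^2)}=I^{\mathrm{polylog}\,t}$.

*A good sequence of rounds.* Let an optimal local batch have weight $W_0>0$. Delete its placements of weight below $W_0/(2t)$. The remainder $F$ has weight at least $W_0/2$. Define the *mass* of a piece as the weight of its intersection with $F$.

A piece of mass $W$ can be cut as follows. Take the members of $F$ in it that are heavier than $W/s^2$; there are at most $s^2$ of them. The other members of $F$ in the piece are not their neighbours. By Lemma 9, we can then discard mass at most $\theta W$ and leave pieces of mass at most $0.9W$.

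For a piece of mass $W$, form a round in generations. In each generation, cut in this way all current pieces of mass above $W/\tau$. There are fewer than $\tau$ such pieces, and the generation discards mass at most $\theta W$. Since $0.9^g\le1/\tau$, at most $g$ generations are needed. So this is a legal round, and all its final pieces have mass at most $W/\tau$.

Apply such rounds recursively to depth $h$. The last pieces have mass at most $W_0/\tau^h<W_0/(2t)$, so they contain no member of $F$. The total discarded mass is at most $hg\theta\,w(F)=w(F)/20$. Hence the set $F^*$ of all taken placements satisfies $f(F^*)=w(F^*)\ge W_0/3$.

*The greedy inequality.* The function $f$ is monotone and submodular. Write $f(S\mid Z)=f(S\cup Z)-f(Z)$. Let

$$E\subseteq S_0\cup E_1\cup\dots\cup E_p,\qquad S=S_0\cup\dots\cup S_p,\qquad Z_a=Z\cup S_0\cup\dots\cup S_{a-1}.$$

If $f(E_a\mid Z_a)\le\lambda f(S_a\mid Z_a)$ for every $a\ge1$, then

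$$f(E\mid Z)\le f(S\mid Z)+\sum_af(E_a\mid Z_a)\le(\lambda+1)\,f(S\mid Z).\tag{2}$$

We claim that, for every piece $\mathcal D$ at depth $h-j$ of the good sequence and every $Z$,

$$f(F^*\cap\mathcal D\mid Z)\le j\cdot f\big(\mathrm{Greedy}(\mathcal D,Z,j)\mid Z\big).$$

For $j=0$, the set $F^*\cap\mathcal D$ is empty. For $j\ge1$, Algorithm 2 tries the good round on $\mathcal D$. Apply (2) with $\lambda=j-1$, where $S_0$ is the set taken in that round, $E_a$ is the part of $F^*$ in the $a$-th piece, and $S_a$ is the output of the $a$-th recursive call. This proves the claim. At $j=h$ it gives $f(S)\ge W_0/(3h)$. ∎

## Appendix H: Proofs of Theorems 11 and 12

**Theorem 11.** Take $K=3$, so that $t=O(n^2)$. Lemma 10 gives an oracle with $\rho=3h=O(\log n/\log\log n)$. The bound on the schedule is then (1).

For a single batch, Lemma 1 shows that the cells of some shift contain placements of an optimal batch worth at least $\mathrm{VAL}/3$. Try each shift and process its cells in turn. In each cell, call the oracle with the weights $f(\{(i,l)\}\mid Z)$, where $Z$ is the set chosen so far and $f$ is defined from the values $w_{il}$. By (2) with $\lambda=\rho$ and $S_0=\emptyset$, the best shift yields value at least $\mathrm{VAL}/(3(\rho+1))$. ∎

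**Theorem 12.** Use the oracle of Lemma 8. Choose $K=\Theta(1/\varepsilon)$ so that $\kappa\le1+\varepsilon/2$ and $2/K\le\varepsilon$.

**(a)** We have $\ln t\le\ln(n^2/n_0)+O_{\varepsilon,b}(1)$ and $\ln\ln t=o(\ln t)$. The claim follows from (1) and $\mathrm{OPT}\ge1$.

**(b)** Take the cover from Algorithm 1 and fix a cell. A connected set of at most $n$ qubits is traced by a walk of fewer than $2n$ steps. So the number $M$ of distinct layouts in the cell is at most $K^2D^2\,16^n$.

Let $z_l$ be the number of members of this cell that use layout $l$, divided by $Q$. The vector $z$ is a nonnegative combination of indicator vectors of compatible layout families, with total coefficient at most $R/Q$. By Carathéodory's theorem, at most $M+1$ of these families give the same $z$ with the same total coefficient. Round their coefficients up. We obtain at most $R/Q+M+1$ families, counted with multiplicity, that offer each layout $l$ at least $z_l$ times.

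Now let each circuit send $1/Q$ to each of $Q$ of its occurrences in the cover. This is a fractional assignment of circuits to the offered layouts that respects their integer capacities. By integrality of network flows, an integral assignment exists and can be found. Lemmas 1 and 2 then give at most $\kappa\,\mathrm{OPT}+K(K^2D^2\,16^n+1)$ batches.

**(c)** We adapt the separable assignment method of [22]. For each shift, consider the following linear program over the local batches $B$ of its cells:

$$\max\sum_Bw(B)\,y_B\quad\text{subject to}\quad\sum_{B\text{ in cell }c}y_B\le1\ \ \forall c,\qquad\sum_{B\text{ containing }C_i}y_B\le1\ \ \forall i,\qquad y\ge0.$$

By Lemma 1, some shift has optimum at least $(1-2/K)\mathrm{VAL}$. Let $p_i$ be the dual variable of $C_i$. Separating the dual is a call to the exact oracle with weights $\max\{0,w_{il}-p_i\}$. So the ellipsoid method solves the program with polynomially many calls.

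Let each cell independently pick $B$ with probability $y_B$, and let each circuit keep its best placement. Fix a circuit and a threshold $u\ge0$. Let $x_c$ be the probability that cell $c$ offers this circuit a value above $u$. Since $\sum_cx_c\le1$, some cell does so with probability at least

$$1-e^{-\sum_cx_c}\ge(1-1/e)\sum_cx_c.$$

Integrating over $u$ and summing over the circuits shows that the expected value is at least $1-1/e$ times the optimum of the program. The conditional expectations can be computed exactly, so fixing the cells one at a time yields a batch of at least this value. ∎
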